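\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title[A short proof of Narayanan's bound]{A short proof of Narayanan's bound for exactly $m$-coloured complete infinite subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Narayanan proved that if the edges of the complete graph on $\N$ are coloured with exactly $k\ge\binom{n}{2}+1$ colours, then there are at least $n$ values of $m$ for which some complete infinite subgraph carries exactly $m$ colours. We give a two-paragraph proof of this theorem, using Ramsey's Theorem once and the pigeonhole principle once. The same argument handles colourings with infinitely many colours, and it extends to give a sharp bound for hypergraphs.
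\end{abstract}

\maketitle

\section{Introduction}
Every finite colouring of the edges of an infinite complete graph is constant on some complete infinite subgraph; this is Ramsey's Theorem~\cite{Ramsey}. Erickson~\cite{Erickson} asked what happens when one looks for a complete infinite subgraph with exactly $m$ colours instead of one.

A prescribed value of $m$ can usually be avoided. Narayanan~\cite{Narayanan} showed that a colouring with many colours must nevertheless realise many values of $m$, and gave a bound on their number which is sharp infinitely often. Further proofs were found by Kittipassorn and Narayanan~\cite{KNapprox} and by Gir\~ao~\cite{Girao}. The purpose of this note is to give a simpler one.

\section{Our results}
We follow the notation of~\cite{Narayanan}. Thus $[n]=\{1,\dots,n\}$, and $X^{(r)}$ is the family of $r$-element subsets of $X$, which we call edges. A \emph{$k$-colouring} is a surjection $\Delta:\N^{(2)}\twoheadrightarrow[k]$. A set $X\subset\N$ \emph{spans} the colours of the edges it contains. We write $\gamma_\Delta(X)$, or $\gamma(X)$, for the number of these colours, and call $X$ \emph{$m$-coloured} if $\gamma(X)=m$. Put
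\[
\F_\Delta=\{\gamma(X): X\subset\N \text{ is infinite}\},
\]
and let $\psi(k)$ be the least size of $\F_\Delta$ over all $k$-colourings $\Delta$.

For $k\ge2$, the set $\F_\Delta$ always contains $1$, $2$ and $k$, and Erickson~\cite{Erickson} conjectured that any other value $m$ is missed by some $k$-colouring. This was confirmed by Stacey and Weidl~\cite{SW} when $k$ is large in terms of $m$, and by Ran\dj elovi\'c~\cite{Randjelovic} for all large $m$. Our concern is the following lower bound on the size of $\F_\Delta$, which is the main theorem of~\cite{Narayanan}.

\begin{theorem}[Narayanan]\label{t:main}
If $\Delta$ is a $k$-colouring with $|\F_\Delta|=t$, then $k\le\binom{t}{2}+1$. In particular, $\psi(k)\ge n$ whenever $n\ge2$ and $k\ge\binom{n}{2}+1$.
\end{theorem}

Equality holds for the `small-rainbow colouring' of~\cite{Narayanan}, in which each edge inside $[t]$ has a colour of its own and all other edges share one further colour.

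The original proof is an induction on `homogeneous tuples', which are defined by five conditions and chosen to have least lexicographic rank. The other two proofs go through the stronger fact that $\F_\Delta$ meets the interval $(\binom{n}{2}+1,\binom{n+1}{2}+1]$ whenever $k>\binom{n}{2}+1$. Gir\~ao~\cite{Girao} reduces to a finite graph and analyses a greedily chosen sequence of vertices and pairs. The proof of Kittipassorn and Narayanan~\cite{KNapprox} is the shortest earlier one that we know. Specialised to graphs, it passes to a subgraph in which the colour of an edge depends only on its intersection with a finite set $A$, prunes $A$ until each of its vertices is needed, bounds $|A|$ from below, finds by double counting a vertex whose deletion loses few colours, and checks that this loss cannot skip an interval.

Our proof needs none of these steps. We start from an infinite $1$-coloured set, add the other vertices in their natural order, and watch the number of colours. The only thing to prove is that when this number jumps to the $j$th smallest element of $\F_\Delta$, it jumps by at most $j-1$.

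Two of the ingredients come from earlier work. Both~\cite{Narayanan} and~\cite{Girao} grow a set from a $1$-coloured one, though with carefully chosen additions. The device of keeping only some of the new colours at a vertex, with the pigeonhole principle keeping the set infinite, appears in Lemma~3.1 of~\cite{Narayanan}, which extends an argument of Erickson, and in Case~1 of the proof of Theorem~3.3 there. What we add is the comparison of a jump with the \emph{position} in $\F_\Delta$ of the value on which it lands. This comparison holds for every jump, so there is no need to choose the vertices or to maintain any structure.

The same argument proves the companion result of~\cite{Narayanan} for infinitely many colours. Here one counts finite subgraphs as well, and sets $\G_\Delta=\{\gamma(X):X\subset\N\}$. A stronger statement was later obtained in~\cite{KNcanon}.

\begin{theorem}[Narayanan]\label{t:infinite}
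For every surjection $\Delta:\N^{(2)}\twoheadrightarrow\N$ and every $n\ge2$, at least $n-1$ elements of $\G_\Delta$ lie in $[\binom{n}{2}]$.
\end{theorem}

The definitions of $\gamma$ and $\F_\Delta$ make equal sense for colourings of $\N^{(r)}$. In that setting, Kittipassorn and Narayanan~\cite{KNapprox} extended Theorem~\ref{t:main} up to an additive error in $|\F_\Delta|$ depending on $r$. Our method removes the error.

\begin{theorem}\label{t:hyper}
If $r\ge1$ and $\Delta:\N^{(r)}\twoheadrightarrow[k]$ is a surjection with $|\F_\Delta|=t$, then $k\le\binom{t+r-2}{r}+1$.
\end{theorem}

This is sharp for all $r$ and $t$: the small-rainbow colouring of $\N^{(r)}$ built on $[t+r-2]$ has $\F_\Delta=\{\binom{i}{r}+1:r-1\le i\le t+r-2\}$.

Section~\ref{s:lower} contains the complete proofs of Theorems~\ref{t:main} and~\ref{t:infinite}. Section~\ref{s:ext}, which is not needed for them, proves Theorem~\ref{t:hyper} and recovers Narayanan's homogeneous tuples. Section~\ref{s:conc} records two open problems. The only result that we assume is Ramsey's Theorem: if $W$ is infinite and $W^{(r)}$ is finitely coloured, then $W$ has an infinite $1$-coloured subset.

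\section{Lower bounds}\label{s:lower}

When a vertex $v$ is added to a set $X$, we call a colour \emph{new} if $X\cup\{v\}$ spans it and $X$ does not.

\subsection{Proof of Theorem~\ref{t:main}}
Let $m_1<\dots<m_t$ be the elements of $\F_\Delta$. Take an infinite $1$-coloured set, by Ramsey's Theorem, and add the remaining vertices to it one at a time in increasing order. Every colour has appeared after finitely many steps. So the number of colours climbs from $m_1=1$ to $m_t=k$ in jumps, landing at most once on each of $m_2,\dots,m_t$. It suffices to show that a jump landing on $m_j$ has length at most $j-1$, for then
\[
k-1\le 1+2+\dots+(t-1)=\binom{t}{2}.
\]

Suppose, then, that adding $v$ to the infinite set $X$ brings $d\ge1$ new colours $c_1,\dots,c_d$, and that $\gamma(X\cup\{v\})=m_j$. Let $V_i$ be the nonempty set of vertices of $X$ joined to $v$ in colour $c_i$, and let $V_0$ be the rest of $X$. One of $V_0,\dots,V_d$ is infinite, so we may number the new colours so that $V_0\cup V_1$ is infinite. Put
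\begin{equation}\label{e:chain}
Y_0=V_0\cup V_1,\qquad Y_i=\{v\}\cup V_0\cup V_1\cup\dots\cup V_i\quad(1\le i\le d).
\end{equation}
These sets are infinite and nested, and $Y_d=X\cup\{v\}$. The edges of colour $c_i$ in $Y_d$ are precisely those from $v$ to $V_i$, so $Y_i$ spans $c_i$ and $Y_{i-1}$ does not. Hence
\[
\gamma(Y_0)<\gamma(Y_1)<\dots<\gamma(Y_d)=m_j
\]
are $d+1$ of the numbers $m_1,\dots,m_j$, and $d\le j-1$. \qed

\subsection{Proof of Theorem~\ref{t:infinite}}
Let $0=m_1<m_2<\cdots$ be the values of $\gamma$ on finite sets; there are infinitely many, since $\gamma([s])\to\infty$ as $s\to\infty$. Build a finite $m_n$-coloured set from the empty set, one vertex at a time. The sets~\eqref{e:chain}, which are now finite and may be formed with any numbering of the new colours, show again that a jump landing on $m_j$ has length at most $j-1$. Therefore $m_n\le\binom{n}{2}$, and $m_2,\dots,m_n$ all lie in $\G_\Delta\cap[\binom{n}{2}]$. \qed

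\section{Extensions}\label{s:ext}

For hypergraphs we bound a jump by induction on $r$, and for this we allow some edges to be uncoloured. Let $W\subset\N$ be infinite. A \emph{partial colouring} of $W^{(r)}$ gives colours from a finite set to some or all of its edges, and $\gamma$ counts the colours spanned as before. A \emph{chain of length $\ell$ in $X$} is a sequence of infinite sets $Z_1\subset\dots\subset Z_\ell\subset X$ with $0<\gamma(Z_1)<\dots<\gamma(Z_\ell)$. For infinite $X\subset W$, let $h(X)$ be the greatest length of a chain in $X$, with $h(X)=0$ if $\gamma(X)=0$.

\subsection{Proof of Theorem~\ref{t:hyper}}
The following lemma combines the argument of Section~\ref{s:lower} with a recursion of the kind used by Erd\H{o}s and Szekeres~\cite{ES}.

\begin{lemma}\label{l:partial}
Let $r\ge0$. Every partial colouring of $W^{(r)}$ with $\gamma(W)\ge1$ satisfies $\gamma(W)\le\binom{h(W)+r-1}{r}$.
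\end{lemma}

\begin{proof}
We use induction on $r$. When $r=0$ there is only one edge, and both sides equal $1$. Let $r\ge1$. Treating `uncoloured' as an extra colour, Ramsey's Theorem gives an infinite $X\subset W$ with $\gamma(X)=h(X)\in\{0,1\}$. This set satisfies
\begin{equation}\label{e:inv}
\gamma(X)\le\binom{h(X)+r-1}{r}.
\end{equation}
Add the other vertices of $W$ to $X$ in increasing order. After finitely many steps $\gamma(X)=\gamma(W)$, and $h$ is monotone under inclusion. So it is enough to show that~\eqref{e:inv} survives the addition of a vertex $v$ that brings $d\ge1$ new colours.

Put $j=h(X\cup\{v\})$. Any chain in $X$ can be extended by $X\cup\{v\}$, so $h(X)\le j-1$. Give each $e\in X^{(r-1)}$ the colour of $e\cup\{v\}$ if that edge has a new colour, and leave $e$ uncoloured otherwise. This partial colouring uses $d$ colours, and those that it uses on a set $Z\subset X$ are exactly the new colours spanned by $Z\cup\{v\}$. Adding $v$ to every set in one of its chains therefore gives a chain in $X\cup\{v\}$ for the original colouring. Hence its chains have length at most $j$, and $d\le\binom{j+r-2}{r-1}$ by induction. Thus
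\[
\gamma(X\cup\{v\})=\gamma(X)+d\le\binom{j+r-2}{r}+\binom{j+r-2}{r-1}=\binom{j+r-1}{r}.\qedhere
\]
\end{proof}

Now let $\Delta:\N^{(r)}\twoheadrightarrow[k]$ with $r\ge1$. We show that every infinite $W\subset\N$ satisfies
\begin{equation}\label{e:height}
\gamma(W)\le\binom{h(W)+r-2}{r}+1.
\end{equation}
This implies Theorem~\ref{t:hyper}, since $h(\N)\le|\F_\Delta|$.

We may assume that $\gamma(W)\ge2$. As in~\cite{KNapprox}, choose a finite set $A\subset W$ spanning all the colours of $W$ and an infinite $1$-coloured set $B\subset W$, of colour $c$ say. Erasing $c$ leaves a partial colouring of $(A\cup B)^{(r)}$ with $\gamma(W)-1$ colours. Every infinite subset of $A\cup B$ meets $B$ in an infinite set, and so spans $c$ under $\Delta$. It follows that if $Z_1\subset\dots\subset Z_\ell$ is a chain for the partial colouring, then $Z_1\cap B\subset Z_1\subset\dots\subset Z_\ell$ is a chain for $\Delta$. So $\ell\le h(W)-1$, and Lemma~\ref{l:partial} gives~\eqref{e:height}. \qed

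\subsection{Homogeneous tuples}
Narayanan deduced Theorem~\ref{t:main} from a structural statement, Theorem~3.3 of~\cite{Narayanan}, and this too follows from~\eqref{e:height}. In his terminology, the conclusion below says that $(Z_1,Z_2\setminus Z_1,\dots,Z_n\setminus Z_{n-1})$ is $n$-homogeneous.

\begin{corollary}
If $\Delta$ is a $k$-colouring of $\N^{(2)}$ with $k\ge\binom{n}{2}+1$, then there are infinite sets $Z_1\subset\dots\subset Z_n$ with
\[
1=\gamma(Z_1)<\dots<\gamma(Z_n)\le\binom{n}{2}+1
\]
such that $\gamma(Z_{i-1}\cup\{v\})=\gamma(Z_i)$ whenever $2\le i\le n$ and $v\in Z_i\setminus Z_{i-1}$.
\end{corollary}

\begin{proof}
Take a longest chain $Z_1\subset\dots\subset Z_\ell$ in $\N$; by~\eqref{e:height} with $r=2$, we have $\ell\ge n$. For $i=\ell,\dots,2$ in turn, enlarge $Z_{i-1}$ greedily to a maximal subset of $Z_i$ spanning the same colours as $Z_{i-1}$. Then $\gamma(Z_{i-1}\cup\{v\})>\gamma(Z_{i-1})$ for every $v\in Z_i\setminus Z_{i-1}$. As there is no longer chain, we must have $\gamma(Z_{i-1}\cup\{v\})=\gamma(Z_i)$. For the same reason $h(Z_n)=n$ and, by Ramsey's Theorem, $\gamma(Z_1)=1$. Finally, \eqref{e:height} gives $\gamma(Z_n)\le\binom{n}{2}+1$.
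\end{proof}

\section{Conclusion}\label{s:conc}
Our argument counts the elements of $\F_\Delta$, and we have not derived from it the interval theorem of Kittipassorn and Narayanan. For hypergraphs, they proved that theorem when $n$ is large in terms of $r$ and raised the following question~\cite{KNapprox}. Theorem~\ref{t:hyper} is exactly the bound that a positive answer would imply.

\begin{problem}
Let $\Delta:\N^{(r)}\twoheadrightarrow[k]$, and suppose that $n\ge r-1$ and $k>\binom{n}{r}+1$. Must $\F_\Delta$ meet the interval $(\binom{n}{r}+1,\binom{n+1}{r}+1]$?
\end{problem}

For graphs, Gir\~ao~\cite{Girao} showed that $\psi(k)\ge(1+\alpha)\sqrt{2k}$, with $\alpha>0$ an absolute constant, unless $k$ has the form $\binom{n}{2}+1$ or $\binom{n}{2}+2$. His proof is a detailed stability analysis. Our bound on the jumps holds however the added vertices are enumerated, and we have used only one enumeration.

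\begin{problem}
Can Gir\~ao's bound be obtained by comparing the jumps in several enumerations of the vertices?
\end{problem}

\end{document}
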